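\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\cH}{\mathcal H}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[The bilinear Hilbert transform along a monomial curve]
{A short proof of Li's theorem on the bilinear Hilbert transform
along a monomial curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof that the bilinear Hilbert transform along
$(t,t^d)$ maps $L^2\times L^2$ to $L^1$ for every integer $d\ge2$. The main
observation is that a direct $TT^*$ argument works uniformly at all scales once
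one input is measured in $L^4$. Truncating that input then gives the $L^2$
estimate. The proof needs no stationary phase expansion, uniformity dichotomy,
wave packets, sublevel set estimate or degree lowering.
\end{abstract}

\maketitle

\section{Introduction}

For an integer $d\ge2$ and Schwartz functions $f,g$ on $\R$, let
\[
H(f,g)(x)=\mathrm{p.v.}\int_\R f(x-t)\,g(x-t^d)\,\frac{dt}{t}.
\]

\begin{theorem}[Li \cite{Li}]\label{thm:main}
We have $\|H(f,g)\|_1\le C_d\|f\|_2\|g\|_2$. Hence $H$ extends to a bounded
operator from $L^2\times L^2$ to $L^1$.
\end{theorem}

The difficulty lies in a decay estimate for single-scale operators such as
\[
B(f,g)(x)=\int f(x-t)\,g(x-bt^d)\,\rho(t)\,dt .
\]
When $f$ has frequency about $\lambda$, one must gain a power of $\lambda$,
\emph{uniformly as $b\to0$}.

\subsection*{Known proofs}
Li \cite{Li} expands the symbol of $B$ by stationary phase. He uses $TT^*$ when
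$|b|\lambda$ is large, and shows that the $L^2\times L^2\to L^2$ decay so
obtained fails as $b\to0$. For the remaining range he uses a dichotomy based on
$\sigma$-uniformity, carried out separately for small and large scales. The
non-oscillatory part relies on his paraproduct theorem \cite{LiPara}. Lie
\cite{Lie} replaced $\sigma$-uniformity by a Gabor frame discretization and
treated general non-flat curves. Other exponents are covered in \cite{LX,Lie2}.

Christ, Durcik and Roos \cite{CDR} proved a stronger, two-dimensional smoothing
inequality for the parabola, using a structural decomposition of the inputs and
a sublevel set estimate. The shortest routes to uniform decay that we know are
two later proofs of their inequality. Gaitan and Lie \cite[\S11]{GL} use a wave
packet discretization and a sparse--uniform dichotomy. Hsu and Lin \cite{HL},
building on this and allowing general curves, bound the operator by two norms of
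iterated multiplicative differences of its symbol, and estimate those norms by
stationary phase.

Another route is the degree lowering method of Peluse and Prendiville. Durcik
and Roos \cite{DR} used it to reprove Bourgain's inequality \cite{B}, which is
the case $d=2$, $|b|=1$. A general smoothing inequality is proved in
\cite{KMPWW} and applied to multilinear Hilbert transforms in \cite{GLZ}. Many
of these papers prove more than Theorem~\ref{thm:main}, and we do not reprove
their extensions.

\subsection*{What is new}
Our contribution is a simpler proof. Its core is Lemma~\ref{lem:key}, an
$L^2\times(L^2\cap L^4)\to L^2$ estimate that is uniform as $b\to0$. To prove
it, we translate one input and consider the function of one variable
\[
E(y)=\|B(f(\cdot+y),g)\|_2^2 .
\]
The integral of $E$ is small, because the Fourier transform of a measure on a
curved arc decays. The high frequencies of $E$ are small, by one $TT^*$
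estimate. Therefore $E(0)$ is small. Truncating $g$ converts this into
$L^2\times L^2\to L^1$ decay at the rate $\lambda^{-1/8}$.

The argument does not depend on the size of $|b|\lambda$, and it needs only one
of the two inputs to have high frequency. The latter feature also shortens the
sum over scales, since stationary and non-stationary frequencies need not be
separated. Beyond basic real analysis and Plancherel's theorem, we use two
textbook results \cite{S}:
\begin{itemize}
\item the Hardy--Littlewood maximal operator $M$ is bounded on $L^2(\R)$;
\item van der Corput's lemma: if $\phi$ is real and smooth, and
$|\phi''|\ge\lambda$ on an interval containing the support of
$\rho\in C_c^\infty$, then $|\int e^{i\phi}\rho|\le C\lambda^{-1/2}\|\rho'\|_1$.
\end{itemize}
Everything else, including the paraproduct estimate, is proved below.

Several ingredients have precedents. Expanding a square to reach a linear
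oscillatory integral operator is as in \cite{B,Li}, and Lemma~\ref{lem:osc} is a
version of H\"ormander's $TT^*$ argument \cite{Ho}. Splitting the frequencies of
$f(x)\overline{f(x-s)}$ into low and high, and lowering exponents by means of an
$L^p$-improving bound, both occur in \cite{CDR,DR}. Lemma~\ref{lem:para} is the
classical Carleson measure argument for paraproducts; see \cite{CM,S}.

We write $e(x)=e^{2\pi ix}$ and $\wh f(\xi)=\int f(x)e(-x\xi)\,dx$.

\section{One scale}\label{sec:one}

Fix $\alpha>0$ with $\alpha\ne1$, and a smooth real function $\rho$ supported in
a compact interval $I\subset(0,\infty)$. In this section implicit constants
depend only on $\alpha$, $\rho$ and $I$. For real $a,b\ne0$ let
\[
B_{a,b}(f,g)(x)=\int f(x-at)\,g(x-bt^\alpha)\,\rho(t)\,dt .
\]
By Cauchy--Schwarz in $x$,
\begin{equation}\label{eq:trivial}
\|B_{a,b}(f,g)\|_1\le\|\rho\|_1\|f\|_2\|g\|_2 .
\end{equation}

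\begin{proposition}\label{prop:decay}
There is $\varepsilon>0$ with the following property. Let
$\min(|b/a|,|a/b|)\le\varepsilon$, let $\lambda\ge1$, and let $f,g\in L^2$.
Suppose that $\wh f$ is supported in $\{\lambda/2\le|a\xi|\le2\lambda\}$, or
that $\wh g$ is supported in $\{\lambda/2\le|b\eta|\le2\lambda\}$. Then
\[
\|B_{a,b}(f,g)\|_1\lesssim\lambda^{-1/8}\|f\|_2\|g\|_2 .
\]
\end{proposition}

The substitution $u=t^\alpha$ exchanges the roles of $(f,a)$ and $(g,b)$. It
replaces $\alpha$ by $1/\alpha$, and $\rho$ by another function of the same
kind. So we may assume $|b/a|\le\varepsilon$. Dilating $x$, we may also assume
$a=1$. For the rest of the section,
\[
0<|b|\le\varepsilon,\qquad B=B_{1,b},\qquad P(t)=t-bt^\alpha .
\]
We take $\varepsilon<1$ so small that $P'\ge1/2$ on $I$. One more smallness
condition is imposed in \eqref{eq:nondeg}.

\subsection{A linear estimate}
Put
\[
K=\{(t,s):t\in I,\ t+s\in I\},\qquad v(t,s)=(t+s)^\alpha-t^\alpha,\qquad V=v(K).
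\]
The set $K$ is compact and convex, and $V$ is a compact interval.

\begin{lemma}\label{lem:osc}
For $\zeta\neq0$, the operator
\[
T_\zeta\psi(s)=\int\psi(v(t,s))\,e(-\zeta P(t))\,\rho(t)\rho(t+s)\,dt
\]
satisfies $\|T_\zeta\psi\|_2\lesssim|\zeta|^{-1/2}\|\psi\|_{L^2(V)}$.
\end{lemma}

\begin{proof}
Since $\partial_sv\gtrsim1$ on $K$,
\begin{equation}\label{eq:pullback}
\iint_K|\psi(v(t,s))|^2\,ds\,dt\lesssim\|\psi\|_{L^2(V)}^2 .
\end{equation}
In particular $T_\zeta$ is bounded, so we may assume that $\psi$ is smooth.

We will integrate by parts along the level curves of $v$. For $t>0$ and $t+s>0$
define $w(t,s)$ by
\[
\frac1w=(\alpha-1)\,t^{\alpha-1}\int_0^1(t+\theta s)^{-\alpha}\,d\theta
=\frac1s\Big[1-\Big(\frac t{t+s}\Big)^{\alpha-1}\Big],
\]
and let $Y=w\,\partial_t-s\,\partial_s$. (For $\alpha=2$, simply $w=t+s$.) The
first formula shows that $w$ is smooth and nonzero, including at $s=0$. The
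second gives
\[
Yv=0,\qquad \partial_tw=(\alpha-1)\,w^2\,t^{\alpha-2}(t+s)^{-\alpha}\ne0 .
\]
Since $YP=wP'$, for small enough $\varepsilon$ we have
\begin{equation}\label{eq:nondeg}
|\partial_t(YP)|=|\partial_tw+O(|b|)|\gtrsim1\quad\text{on }K .
\end{equation}

Now write
$\|T_\zeta\psi\|_2^2=\iiint\Psi\,e(\zeta\Phi)\,A\,dt_1\,dt_2\,ds$, where
\[
\Psi=\psi(v(t_1,s))\,\overline{\psi(v(t_2,s))},\qquad
\Phi=P(t_2)-P(t_1),\qquad
A=\prod_{i=1}^2\rho(t_i)\rho(t_i+s).
\]
The vector field $X=w(t_1,s)\partial_{t_1}+w(t_2,s)\partial_{t_2}-s\partial_s$
acts as $Y$ on functions of $(t_1,s)$ and on functions of $(t_2,s)$. Hence
\[
X\Psi=0,\qquad X^n\Phi=(Y^nP)(t_2,s)-(Y^nP)(t_1,s).
\]
By \eqref{eq:nondeg} and the mean value theorem, on the support of $A$,
\[
|X^2\Phi|+|X^3\Phi|\lesssim|t_1-t_2|\lesssim|X\Phi| .
\]
So the function $\omega=(1+2\pi i\zeta X\Phi)^{-1}$, for which
$X\omega=-2\pi i\zeta\,(X^2\Phi)\,\omega^2$, satisfies there
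\[
|\omega|+|X\omega|+|X^2\omega|\lesssim(1+|\zeta||t_1-t_2|)^{-1}.
\]

We have $\Psi e(\zeta\Phi)=\omega\,(1+X)\big(\Psi e(\zeta\Phi)\big)$.
Integration by parts therefore replaces $A$ by
$LA=(1-X-\operatorname{div}X)(\omega A)$. Do this twice. Each term of $L^2A$ is
a bounded function times two factors from $\{\omega,X\omega,X^2\omega\}$. Thus
\[
\|T_\zeta\psi\|_2^2\lesssim\iiint_{\operatorname{supp}A}
\frac{|\psi(v(t_1,s))|^2+|\psi(v(t_2,s))|^2}{(1+|\zeta||t_1-t_2|)^2}
\,dt_1\,dt_2\,ds
\lesssim\frac1{|\zeta|}\iint_K|\psi(v(t,s))|^2\,ds\,dt,
\]
and \eqref{eq:pullback} finishes the proof.
\end{proof}

\subsection{The key estimate}
The function $m(\xi,\eta)=\int e(-\xi t-\eta t^\alpha)\rho(t)\,dt$ satisfies
\begin{equation}\label{eq:vdc}
|m(\xi,\eta)|\lesssim(1+|\xi|+|\eta|)^{-1/2}.
\end{equation}
To see this, integrate by parts once if $|\xi|$ exceeds a large multiple of
$|\eta|$, and use van der Corput's lemma otherwise.

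\begin{lemma}\label{lem:key}
For $f\in L^2$, $g\in L^2\cap L^4$ and $R>0$,
\[
\|B(f,g)\|_2^2\lesssim
R\iint\frac{|\wh f(\xi)|^2\,|\wh g(\eta)|^2}{1+|\xi|+|b\eta|}\,d\xi\,d\eta
+R^{-1/2}\|f\|_2^2\|g\|_4^2 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:trivial} and Fatou's lemma we may assume $f,g\in C_c^\infty$. Let
\[
U(x_1,x_2)=\int f(x_1-t)\,g(x_2-bt^\alpha)\,\rho(t)\,dt,\qquad
E(y)=\int|U(x+y,x)|^2\,dx .
\]
Then $E\in C_c^\infty$, and by Fourier inversion
\[
\|B(f,g)\|_2^2=E(0)\le2R\,\|E\|_1+\int_{|\zeta|>R}|\wh E(\zeta)|\,d\zeta .
\]
Here $\|E\|_1=\|U\|_{L^2(\R^2)}^2$ and
$\wh U(\xi,\eta)=\wh f(\xi)\wh g(\eta)m(\xi,b\eta)$. So Plancherel's theorem and
\eqref{eq:vdc} give the first term of the claimed bound.

For the second term, put
\[
F_s(x)=f(x)\overline{f(x-s)},\qquad G_r(x)=g(x)\overline{g(x-br)} .
\]
Expanding the square in $E$, with integration variables $t$ and $t+s$, gives
\[
E(y)=\iiint F_s(x+y-t)\,G_{v(t,s)}(x-bt^\alpha)\,\rho(t)\rho(t+s)\,dx\,dt\,ds .
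\]
Take the Fourier transform in $y$ and then integrate in $x$. With
$\psi_\zeta(r)=\wh{G_r}(-\zeta)$, we get
\[
\wh E(\zeta)=\iint\wh{F_s}(\zeta)\,\wh{G_{v(t,s)}}(-\zeta)\,
e(-\zeta P(t))\,\rho(t)\rho(t+s)\,dt\,ds
=\int\wh{F_s}(\zeta)\,T_\zeta\psi_\zeta(s)\,ds .
\]
Cauchy--Schwarz in $(s,\zeta)$, Lemma~\ref{lem:osc} and Plancherel's theorem
yield
\begin{equation}\label{eq:tail}
\int_{|\zeta|>R}|\wh E(\zeta)|\,d\zeta\lesssim R^{-1/2}
\Big(\int_\R\|F_s\|_2^2\,ds\Big)^{1/2}\Big(\int_V\|G_r\|_2^2\,dr\Big)^{1/2}.
\end{equation}
The first integral on the right equals $\|f\|_2^4$. The second is at most
$|V|\,\|g\|_4^4$, whatever the value of $b$.
\end{proof}

\begin{remark}
The last integral is also at most
$\int_\R\|G_r\|_2^2\,dr=|b|^{-1}\|g\|_2^4$. Using this instead gives
$\|B(f,g)\|_2\lesssim(|b|\lambda)^{-1/6}\|f\|_2\|g\|_2$ at frequency $\lambda$,
which is the $TT^*$ bound of \cite{Li}. Keeping the restriction $r\in V$ is what
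removes the loss in $b$.
\end{remark}

\subsection{Proof of Proposition~\ref{prop:decay}}
We first build the frequency hypothesis into the operator, so that the inputs
can be cut freely. Let $D_\delta f=f-f(\cdot-\delta)$ and $\delta=1/(4\lambda)$.
The symbol $1-e(-\delta\xi)$ of $D_\delta$ has modulus at least $2\sin(\pi/8)$
when $\lambda/2\le|\xi|\le2\lambda$. So under the first hypothesis of the
proposition, $f=D_\delta\wt f$ with $\|\wt f\|_2\lesssim\|f\|_2$. Under the
second, $g=D_{b\delta}\wt g$ with $\|\wt g\|_2\lesssim\|g\|_2$. Let $\wt B(f,g)$
denote either $B(D_\delta f,g)$ or $B(f,D_{b\delta}g)$. It suffices to prove
\begin{equation}\label{eq:goal}
\|\wt B(f,g)\|_1\lesssim\lambda^{-1/8}\|f\|_2\|g\|_2
\qquad\text{for all }f,g\in L^2 .
\end{equation}

Since
$|1-e(-\delta\xi)|^2+|1-e(-b\delta\eta)|^2\lesssim\lambda^{-1}(|\xi|+|b\eta|)$,
Lemma~\ref{lem:key} with $R=\lambda^{3/4}$ gives
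\begin{equation}\label{eq:L4}
\|\wt B(f,g)\|_2\lesssim
\|f\|_2\big(\lambda^{-1/8}\|g\|_2+\lambda^{-3/16}\|g\|_4\big).
\end{equation}
Also, by Cauchy--Schwarz in $t$ and $P'\ge1/2$,
\begin{equation}\label{eq:L1}
\|B(f,g)\|_1\le\int|g(x)|\int|f(x-P(t))\rho(t)|\,dt\,dx\lesssim\|f\|_2\|g\|_1,
\end{equation}
and the same bound follows for $\wt B$.

Normalize $\|g\|_2=1$ and write $g=g^\flat+g^\sharp$, where
$g^\flat=g\one_{\{|g|\le\lambda^{1/8}\}}$. Then
\[
\|g^\flat\|_2\le1,\qquad\|g^\flat\|_4\le\lambda^{1/16},\qquad
\|g^\sharp\|_1\le\lambda^{-1/8}.
\]
Apply \eqref{eq:L4} to $g^\flat$ and \eqref{eq:L1} to $g^\sharp$. For all
$f,g\in L^2$ and $n\in\Z$ we obtain
\[
\|\wt B(f,g)\|_{L^1[n,n+1]}\lesssim\lambda^{-1/8}\|f\|_2\|g\|_2 .
\]
The left side depends only on the restrictions of $f$ and $g$ to $[n-C,n+C]$,
where $C\lesssim1$. So both norms on the right may be taken over that interval.
Summing in $n$ by Cauchy--Schwarz proves \eqref{eq:goal}. \qed

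\section{A paraproduct}

Fix a smooth even function $\chi$ with
$\one_{[-1,1]}\le\chi\le\one_{[-2,2]}$. Let $S_k$ be the Fourier multiplier with
symbol $\chi(2^{-k}\xi)$. Its kernel is even and is $O(2^k(1+2^k|x|)^{-2})$. Put
$f_k=S_kf-S_{k-1}f$. Then $\wh{f_k}$ is supported in
$\{2^{k-1}\le|\xi|\le2^{k+1}\}$, and $\sum_k\|f_k\|_2^2\lesssim\|f\|_2^2$.

Let $\mathcal D$ be the dense subspace of $L^2$ consisting of the functions with
$\wh f\in C_c^\infty(\R\setminus\{0\})$. For $f\in\mathcal D$, the sum
$f=\sum_kf_k$ is finite.

\begin{lemma}\label{lem:para}
Suppose that $\Omega\subset\Z^2$ meets each row and each column in a set of
consecutive integers, possibly empty or infinite. Then for $f,g\in\mathcal D$,
\[
\Big\|\sum_{(k,l)\in\Omega}f_k\,g_l\Big\|_1\lesssim\|f\|_2\|g\|_2 .
\]
\end{lemma}

\begin{proof}
Cauchy--Schwarz handles the terms with $|k-l|\le2$. By symmetry it remains to
treat those with $l\le k-3$. Their sum is $\sum_kf_ku_k$, where, by telescoping,
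each $u_k$ is $0$, $S_ng$ or $S_ng-S_{n'}g$ with $n,n'\le k-3$. The kernel bound
gives
\[
\sup_Q|u_k|\lesssim\inf_QMg\qquad\text{for every interval $Q$ of length }2^{-k}.
\]
The product $f_ku_k$ has frequencies in $\{2^{k-2}\le|\xi|\le2^{k+2}\}$, so it
is fixed by $W_k=S_{k+2}-S_{k-3}$.

Let $\|h\|_\infty\le1$. For a dyadic interval $Q$ of length $2^{-k}$, put
$c_Q=\int_Q|W_kh|^2$. By Cauchy--Schwarz,
\begin{equation}\label{eq:dual}
\Big|\int h\sum_kf_ku_k\Big|=\Big|\sum_k\int(W_kh)\,f_ku_k\Big|
\lesssim\|f\|_2\Big(\sum_Qc_Q\inf_Q(Mg)^2\Big)^{1/2}.
\end{equation}
For every dyadic interval $J$ we have
\[
\sum_{Q\subset J}c_Q=\sum_{k:\,2^k|J|\ge1}\int_J|W_kh|^2\lesssim|J| .
\]
Indeed, $h\one_{3J}$ contributes $O(|J|)$ by Plancherel's theorem, while
$|W_k(h\one_{\R\setminus3J})|\lesssim(2^k|J|)^{-1}$ on $J$ by the kernel bound.
Apply this to the maximal dyadic intervals in the set
$O_\tau=\{(Mg)^2>\tau\}$, which has finite measure. We get
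\[
\sum_Qc_Q\inf_Q(Mg)^2\le\int_0^\infty\sum_{Q\subset O_\tau}c_Q\,d\tau
\lesssim\int_0^\infty|O_\tau|\,d\tau=\|Mg\|_2^2\lesssim\|g\|_2^2 .
\]
Insert this in \eqref{eq:dual} and take the supremum over $h$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Implicit constants now depend only on $d$ and the fixed function $\chi$. The
function $\kappa(t)=(\chi(t)-\chi(2t))/t$ is smooth, odd and supported in
$\{1/2\le|t|\le2\}$. Let
\[
H_j(f,g)(x)=\int f(x-2^{-j}t)\,g(x-2^{-dj}t^d)\,\kappa(t)\,dt .
\]
For Schwartz $f,g$, the sums $\sum_{|j|\le n}H_j(f,g)$ converge pointwise to
$H(f,g)$. In the notation of Section~\ref{sec:one}, with $\alpha=d$ and
$\rho=\kappa\one_{(0,\infty)}$,
\[
H_j=B_{a,b}-B_{-a,(-1)^db},\qquad a=2^{-j},\quad b=2^{-dj}.
\]
Since $b/a=2^{-(d-1)j}$, Proposition~\ref{prop:decay} applies whenever $|j|$
exceeds some $j_0=j_0(d)$. The finitely many other terms are bounded by
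\eqref{eq:trivial}. By Fatou's lemma it suffices to bound
\[
\cH=\sum_{j_0<|j|\le n}H_j
\]
uniformly in $n$. By \eqref{eq:trivial} and density, we may do this for
$f,g\in\mathcal D$.

The maps $f\mapsto H_j(f,1)$ and $g\mapsto H_j(1,g)$ are Fourier multipliers,
with symbols of the form $\sigma_1(2^{-j}\xi)$ and $\sigma_2(2^{-dj}\xi)$. By
$\int\kappa=0$ and \eqref{eq:vdc},
\begin{equation}\label{eq:linear}
|\sigma_1(\xi)|+|\sigma_2(\xi)|\lesssim\min(|\xi|,|\xi|^{-1/2}).
\end{equation}
Summing in $j$, we see that $f^*=\cH(f,1)$ and $g^*=\cH(1,g)$, which lie in
$\mathcal D$, satisfy $\|f^*\|_2\lesssim\|f\|_2$ and $\|g^*\|_2\lesssim\|g\|_2$.

In each term $H_j(f_k,g_l)$ we now freeze one input at the point $x$. Define the
error
\[
\mathcal E_{j,k,l}=
\begin{cases}
H_j(f_k,g_l)-H_j(f_k,1)\,g_l&\text{if }l\le dk,\\
H_j(f_k,g_l)-f_k\,H_j(1,g_l)&\text{if }l>dk.
\end{cases}
\]
Since Fourier multipliers commute,
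\begin{equation}\label{eq:decomp}
\cH(f,g)=\sum_{l\le dk}(f^*)_k\,g_l+\sum_{l>dk}f_k\,(g^*)_l
+\sum_{k,l}\ \sum_{j_0<|j|\le n}\mathcal E_{j,k,l}.
\end{equation}
By Lemma~\ref{lem:para}, the first two sums have $L^1$ norm
$O(\|f\|_2\|g\|_2)$.

For the errors, fix $k,l$ and put $\mu=\min(k,l/d)$ and $\nu=\max(k,l/d)$. We
claim that for $|j|>j_0$,
\begin{equation}\label{eq:error}
\|\mathcal E_{j,k,l}\|_1\lesssim\|f_k\|_2\|g_l\|_2\cdot
\begin{cases}
2^{-(j-\mu)}&\text{if }j\ge\mu,\\
2^{-(\nu-j)/8}&\text{if }j\le\nu.
\end{cases}
\end{equation}
Suppose first that $l\le dk$, so that $\mu=l/d$ and $\nu=k$. Then
\[
\mathcal E_{j,k,l}(x)=\int f_k(x-2^{-j}t)\,
\big[g_l(x-2^{-dj}t^d)-g_l(x)\big]\,\kappa(t)\,dt .
\]
By Plancherel's theorem, the bracket has $L^2$ norm $O(2^{l-dj}\|g_l\|_2)$. This
gives the first bound. For the second, apply Proposition~\ref{prop:decay} with
$\lambda=2^{k-j}$ to $H_j(f_k,g_l)$, and apply \eqref{eq:linear} to
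$H_j(f_k,1)$.

If $l>dk$, then $\mu=k$ and $\nu=l/d$. The first bound now follows from
$\|f_k(\cdot-2^{-j}t)-f_k\|_2\lesssim2^{k-j}\|f_k\|_2$. The second follows from
Proposition~\ref{prop:decay} with $\lambda=2^{l-dj}$, and from
\eqref{eq:linear} applied to $H_j(1,g_l)$. This proves \eqref{eq:error}.

Use the first bound in \eqref{eq:error} for $j>(\mu+\nu)/2$, and the second for
the remaining $j$. The last sum in \eqref{eq:decomp} then has $L^1$ norm at most
a constant times
\[
\sum_{k,l}2^{-|k-l/d|/16}\,\|f_k\|_2\|g_l\|_2\lesssim\|f\|_2\|g\|_2 .
\]
The final inequality is Cauchy--Schwarz, since the matrix $(2^{-|k-l/d|/16})$
has bounded row and column sums. No constant depends on $n$, so the theorem is
proved. \qed

\end{document}
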